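\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}

\title[The first conformal eigenvalue of $\Sp^1\times\Sp^{n-1}$]
{Maximal metrics for the first eigenvalue of the Laplacian in conformal
classes of $\Sp^1\times\Sp^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{eigenvalue; Laplacian; conformal class; maximal metric;
$n$-harmonic map; integrable system}
\subjclass[2020]{58J50; 58E11; 35P15; 58E20}

\begin{document}

\begin{abstract}
Consider the product of a circle of length $L$ with the unit sphere
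$\Sp^{n-1}$, $n\ge3$. For every $L\ge 2\pi/\sqrt{n-1}$ we compute the supremum
of the first eigenvalue of the Laplacian over the conformal metrics of unit
volume, and we prove that, up to translations, exactly one metric attains it.
For $L>2\pi/\sqrt{n-1}$ this metric is not homogeneous; it comes from a
periodic orbit of a Hamiltonian system that is integrable by quadratures. The
sphere may be replaced by any manifold minimally immersed in a sphere by its
first eigenfunctions. We also compute the Karpukhin--Stern invariant of these
products for all $L>0$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A classical way of selecting a metric on a closed manifold $M$ of dimension $n$
is to make the first positive eigenvalue $\lambda_1(g)$ of the Laplacian as
large as the volume allows. When $n\ge3$, the product
$\lambda_1(g)\Vol(g)^{2/n}$ takes arbitrarily large values \cite{CD}. It is
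bounded on each conformal class, however, as Li and Yau \cite{LY} showed for
surfaces and El Soufi and Ilias \cite{EI} in general. This leads to the
\emph{first conformal eigenvalue}
$$\Lambda_1(M,[g_0])=\sup_{g\in[g_0]}\lambda_1(g)\Vol(g)^{2/n}.$$
Its least value is that of the round sphere \cite{CE}. The critical metrics
correspond to $n$-harmonic maps into spheres \cite{KM}, and an existence theory
for possibly singular maximizers is developed in \cite{P,V}. For a given class,
two questions remain:
\begin{enumerate}
\item What is the value of $\Lambda_1$?
\item Which metrics attain it?
\end{enumerate}

The main source of answers is the following criterion \cite{H,LY,EI}: a metric
induced by a minimal immersion into a sphere by first eigenfunctions is maximal
in its conformal class. We call such a metric \emph{$\lambda_1$-minimal}. Up to
scale, the examples include the compact rank one symmetric spaces, the minimal
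Clifford products of spheres, the cubic flat tori and the Klein bottle of
\cite{JNP}. On the $2$-torus one can go further. The flat metric is maximal in
the rhombic classes lying between the square and the equilateral one
\cite{EIR}, and Morozov \cite{Mo} has recently constructed non-flat metrics of
revolution which are critical in their conformal classes. In dimension
$n\ge3$, the explicit results concern $\lambda_1$-minimal metrics and flat tori
(see \cite{LWX} and \cite[Section 1.2]{V}), and we know of no other class in
which a maximizer has been identified.

The simplest test is a product with a circle. Let $(N,h)$ be a closed connected
$\lambda_1$-minimal manifold of dimension $m=n-1$. Thus $\lambda_1(h)=m$, and
there is an isometric minimal immersion $\psi:N\to\Sp^d$ into a unit sphere.
The main example is $N=\Sp^{n-1}$. Set
$$M_L=(\R/L\mathbb Z)\times N,\qquad g_L=dt^2+h,\qquad
L_n=\frac{2\pi}{\sqrt{n-1}}.$$
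The metric $g_L$ is homothetic to a $\lambda_1$-minimal one only for $L=L_n$.

\medskip
{\it What happens when the circle is longer?}
\medskip

The answer is given by three integrals. For $H>0$ and $y\ge0$, let $V=V_H(y)$
be the unique number greater than $ny$ such that
\begin{equation}\label{defV}
V^{\frac n2-1}(V-ny)=H,
\end{equation}
and put $P(y)=(1-y)V^{n-2}(V-my)$. Let $\cD$ be the set of pairs $(H,J)$ with
$$0<H<m^{n/2},\qquad J>0,\qquad P(0)<J^2<\max_{[0,1]}P .$$
For such a pair, the equation $P(\rho^2)=J^2$ has two roots $\rho_-<\rho_+$ in
$(0,1)$. Writing $V=V_H(\rho^2)$, we define
\begin{equation}\label{periods}
(T,\Theta,E)=2\int_{\rho_-}^{\rho_+}
\Big(V^{\frac n2-1},\ \frac{J}{1-\rho^2},\ V^{n-1}\Big)
\frac{d\rho}{\sqrt{P(\rho^2)-J^2}} .
\end{equation}
We will show that, for each $L>L_n$, the equations
\begin{equation}\label{closing}
T(H,J)=L,\qquad \Theta(H,J)=2\pi
\end{equation}
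have exactly one solution in $\cD$. For this solution, let $\rho(t)$ be the
$L$-periodic function which oscillates between $\rho(0)=\rho_+$ and $\rho_-$
according to $V^{n-2}\rho'^2=P(\rho^2)-J^2$, and set
$$e_n(L)=E(H,J),\qquad g_L^*=V_H\big(\rho(t)^2\big)\,g_L .$$
For $L\le L_n$ we set $e_n(L)=(n-1)^{n/2}L$, and $g^*_{L_n}=g_{L_n}$.

\begin{theorem}\label{main}
Let $n\ge3$ and $L\ge L_n$. Then
$$\Lambda_1(M_L,[g_L])=\big(e_n(L)\Vol(N)\big)^{2/n},$$
and this number is a strictly decreasing function of $L$. Up to a constant
factor and a translation in $t$, the only smooth metric that attains it is
$g_L^*$.
\end{theorem}

In particular, for $L>L_n$ the maximizer is not invariant under the rotations
of the circle, and the product metric is not maximal.

\begin{remark}\label{short}
We do not determine $\Lambda_1(M_L,[g_L])$ for $L<L_n$. In that range our proof
gives $\Lambda_1(M_L,[g_L])\le\Lambda_1(M_{L_n},[g_{L_n}])$. Hence the minimal
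Clifford hypersurface maximizes $\lambda_1\Vol^{2/n}$ among all metrics
conformal to the product of a round $\Sp^{n-1}$ with a circle of any length.
\end{remark}

Karpukhin and Stern \cite{KS} introduced a second extension of the
two-dimensional problem, in which the metric is fixed and a density varies:
$$\mathcal V_1(M,g)=\sup_{\beta}\ \lambda_1(g,\beta)\int_M\beta\,dv_g .$$
Here $\beta\ge0$ is smooth and nonzero, and $\lambda_1(g,\beta)$ is the first
positive eigenvalue of $\Delta_gf=\lambda\beta f$. They computed
$\mathcal V_1$ for $\lambda_1$-minimal metrics, where the constant density is
optimal. For our products this invariant can be found for every length.

\begin{theorem}\label{weighted}
Let $m=\dim N\ge2$. For all $L>0$,
$$\mathcal V_1(M_L,g_L)=\sqrt m\;e_2(\sqrt m\,L)\,\Vol(N).$$
\end{theorem}

The metric $g_L^*$ is associated with an $n$-harmonic map
$(\gamma(t),\rho(t)\psi)$, where $(\gamma,\rho)$ is a closed curve in $\Sp^2$.
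As in \cite{JNP,EGJ,Mo}, the corresponding differential system is solved by
means of its first integrals, and the first eigenvalue is recognized by
counting zeros. For $n=2$ these curves are among those of Morozov \cite{Mo},
and the limit $H=0$ gives the profiles of Otsuki's minimal hypersurfaces
\cite{O}.

The real difficulty is to compare $g_L^*$ with metrics that have no symmetry.
Hersch's method \cite{H} balances a map by a M\"obius transformation, but our
maps are not conformal and such a transformation may increase their energy. In
Section 2 we compensate for this increase by a projective transformation of the
curve together with a change of its parameter. The price is that one has to
start from a longer circle. In Section 3 we construct the curves that are
needed and show that their energy bound $e_n(L)$ decreases for $L\ge L_n$, so
that nothing is lost.

\section{Preliminaries: reduction to curves on the two-sphere}

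Unless otherwise stated, $n\ge2$ and $m=n-1$. The case $n=2$, in which $N$ is
the unit circle, serves to define $e_2$. For $g\in[g_L]$ we write
$$\bar\lambda(g)=\lambda_1(g)^{n/2}\Vol(g)/\Vol(N).$$

For $\ell=(\ell_1,\ell_2)\in(0,\infty)^2$, put $|\ell|=2(\ell_1+\ell_2)$. Let
$\cC(\ell)$ be the set of even $|\ell|$-periodic curves
$c=(c_1,c_2,\rho):\R\to\Sp^2$, of class $W^{1,n}$ and with nonnegative
components, such that
$$c_1(\ell_1)=0,\qquad c_2(0)=c_2(\ell_1+\ell_2)=0 .$$
The density and the energy of such a curve are
$$V_c=|c'|^2+m\rho^2,\qquad \cE(c)=\int_0^{|\ell|}V_c^{n/2}\,dt .$$
Note that $V_c=|d\Phi|^2$ for the map $\Phi=(c_1,c_2,\rho\psi)$ into
$\Sp^{d+2}$.

\begin{proposition}\label{reduction}
Let $e$ be a continuous function on $(0,\infty)$ such that every set
$\cC(\ell)$ contains a curve with $\cE(c)\le e(|\ell|)$. Then for each
$g\in[g_L]$ there is a number $L'\ge L$ with the following properties:
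\begin{itemize}
\item[(i)] $\bar\lambda(g)\le e(L')$;
\item[(ii)] if $n\ge3$, $L'=L$ and $\bar\lambda(g)=e(L)$, then $g=f(t)g_L$ for
some function $f$.
\end{itemize}
\end{proposition}

The proof requires two lemmas. Consider the quadratic form
$$Q(\varphi)=\int_{M_L}\big(|d\varphi|_g^2-\lambda_1(g)\varphi^2\big)\,dv_g ,$$
which is nonnegative on functions of mean zero. Let $\Phi$ be a $W^{1,n}$ map
into a unit sphere, and suppose that $Q\ge0$ on each of its components. Summing
over the components and applying H\"older's inequality, we get
\begin{equation}\label{holder}
\lambda_1(g)^{n/2}\Vol(g)\le\int_{M_L}|d\Phi|_g^n\,dv_g
=\int_{M_L}|d\Phi|_{g_L}^n\,dv_{g_L}.
\end{equation}
For $n\ge3$, equality forces $g$ to be a constant multiple of
$|d\Phi|^2_{g_L}\,g_L$.

\begin{lemma}\label{median}
After a translation in $t$, there is $\ell$ with $|\ell|=L$ such that
$Q(\varphi)\ge0$ whenever $\varphi\in H^1(M_L)$ vanishes on $\{0,L/2\}\times N$
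or on $\{\pm\ell_1\}\times N$. The same is true of the form
$\int(|d\varphi|^2-\lambda_1(g_L,\beta)\beta\varphi^2)\,dv_{g_L}$.
\end{lemma}

\begin{proof}
Call an open arc $I$ of the circle \emph{stable} if $Q\ge0$ on
$H^1_0(I\times N)$. Short arcs are stable by the Poincar\'e inequality. A limit
of stable arcs is stable, because it suffices to test compactly supported
functions. Of two disjoint arcs at least one is stable, because $Q\ge0$ on a
hyperplane.

The set of $t$ for which $(t,t+L/2)$ is stable and its translate by $L/2$ are
therefore closed and cover the circle. They have a common point, which we take
as origin. Next, the set of $\tau\in(0,L/2)$ for which $(-\tau,\tau)$ is stable
and the set for which $(\tau,L-\tau)$ is stable are nonempty, relatively closed,
and cover $(0,L/2)$. We take $\ell_1$ in their intersection. The argument for
the second form is identical.
\end{proof}

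Since $\psi$ has mean zero on $N$, Lemma \ref{median} allows us to apply
\eqref{holder} to $(c_1,c_2,\rho\psi)$ when the conformal factor depends on $t$
alone. Thus, with $\ell$ as in the lemma,
\begin{equation}\label{invariant}
\bar\lambda\big(f(t)g_L\big)\le\cE(c)\qquad\text{for all }c\in\cC(\ell).
\end{equation}

The first inequality of the next lemma is the conformal volume inequality of
\cite{LY,EI}. We recall its proof, which also yields the second.

\begin{lemma}\label{moments}
Let $\xi\in\Sp^d$, $u=\langle\xi,\psi\rangle$ and $0\le b<1$, and let $I_k$ be
the mean value of $(1+bu)^{-k}$ on $N$. Then
$$I_m\le(1-b^2)^{-m/2},\qquad I_n\le(1-b^2)^{-(n+1)/2}.$$
\end{lemma}

\begin{proof}
Put $F=1+bu$. We have $\Delta_hu=mu$ and $|du|^2\le1-u^2$, so
$$\int_NuF^{-m}=-b\int_N|du|^2F^{-n}\ge-b\int_N(1-u^2)F^{-n}.$$
In other words, the mean value $A$ of $(u+b)F^{-n}$ is nonnegative. The two
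inequalities now follow from the identities
$$\frac{d}{db}\big((1-b^2)^{m/2}I_m\big)=-m(1-b^2)^{\frac m2-1}A,\qquad
I_m-(1-b^2)I_n=bA.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
Fix $\ell$ as in Lemma \ref{median}. For $a\in\R^{d+1}$, put
$C=\sqrt{1+|a|^2}$. The map
$$G_a(X',X'')=\frac1{C+\langle a,X''\rangle}
\Big(X',\ X''+a+\frac{\langle a,X''\rangle}{1+C}\,a\Big)$$
is a M\"obius transformation of $\Sp^{d+2}\subset\R^2\times\R^{d+1}$, which
multiplies lengths by $(C+\langle a,X''\rangle)^{-1}$.

\medskip\noindent\emph{Step 1: the compensation.}
Given any $\ell'$ and $c\in\cC(\ell')$, define a new curve and a new parameter
by
$$j=(1+|a|^2\rho^2)^{-1/2},\qquad
\tilde c=(\tilde c_1,\tilde c_2,\tilde\rho)=j\,(c_1,c_2,C\rho),\qquad
\tilde t=\int_0^tj .$$
Since $1/C\le j\le1$, the curve $\tilde t\mapsto\tilde c$ belongs to
$\cC(\tilde\ell)$ for some $\tilde\ell$ with
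$\ell_i'/C\le\tilde\ell_i\le\ell_i'$. We claim that the map
$\Phi=G_a(\tilde c_1,\tilde c_2,\tilde\rho\psi)$ satisfies
\begin{equation}\label{compensation}
\int_{M_{|\tilde\ell|}}|d\Phi|^n\le\Vol(N)\,\cE(c).
\end{equation}
Indeed, the transformation $c\mapsto\tilde c$ of $\Sp^2$ preserves the longitude
and multiplies the tangent of the latitude by $C$. It stretches the meridians
by $Cj^2$ and the parallels by $j\le Cj^2$. Hence
$|d\tilde c/d\tilde t|\le Cj|c'|$, and $V_{\tilde c}\le C^2j^2V_c$. The number
$b=|a|\tilde\rho/C$ satisfies $1-b^2=j^2$, so Lemma \ref{moments} gives
$$\int_N\big(C+\tilde\rho\langle a,\psi\rangle\big)^{-n}
\le C^{-n}j^{-n-1}\Vol(N).$$
Multiplying by $V_{\tilde c}^{n/2}\,d\tilde t\le C^nj^{n+1}V_c^{n/2}\,dt$ and
integrating, we obtain \eqref{compensation}.

\medskip\noindent\emph{Step 2: choice of the parameters.}
We want $\tilde\ell=\ell$, and we want the $\R^{d+1}$-component $\Phi''$ of
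$\Phi$ to have mean zero for $g$. To define this mean for all parameters,
transfer $\Phi$ to $M_L$ by the odd piecewise affine change of variable that
sends $\tilde\ell_1$ to $\ell_1$ and $\tilde\ell_1+\tilde\ell_2$ to
$\ell_1+\ell_2$. Let $B(a,\ell',c)$ be the mean value of $\Phi''$ with respect
to $dv_g$.

For $a=|a|\xi$ and $u=\tilde\rho\langle\xi,\psi\rangle$ we have
$$\langle\Phi'',\xi\rangle=\frac{Cu+|a|}{C+|a|u},\qquad
u\ge\min(\langle\xi,\psi\rangle,0).$$
Thus $\langle\Phi'',\xi\rangle\to1$ as $|a|\to\infty$ outside the set
$\{\langle\xi,\psi\rangle<-1+\delta\}$, uniformly in the curve. Since $\psi$ is
an immersion, the volume of this set tends to $0$ with $\delta$, uniformly in
$\xi$. Hence there is $R>0$, independent of $\ell'$ and $c$, such that
\begin{equation}\label{outward}
\langle B,a\rangle>0\qquad\text{when }|a|=R.
\end{equation}

Let $\ell'$ range over the rectangle $\ell_i\le\ell_i'\le\sqrt{1+R^2}\,\ell_i$.
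We represent $c\in\cC(\ell')$ by the function
$Y=(c_1^2,c_2^2,\rho^2)\in C([0,2],\R^3)$, where $[0,\ell_1']$ and
$[\ell_1',\ell_1'+\ell_2']$ are identified affinely with $[0,1]$ and $[1,2]$.
The conditions defining $\cC(\ell')$ are convex in $Y$ and independent of
$\ell'$. The energy is also convex in $Y$, since
$|(\sqrt{Y_i})'|^2=Y_i'^2/4Y_i$ is convex in $Y_i$ (cf.\ \cite{BBL}). By weak
compactness in $W^{1,n}$, the energy is lower semicontinuous in $(\ell',Y)$.
Consequently the sets
$$\cK(\ell')=\{Y:\ c\in\cC(\ell'),\ \cE(c)\le e(|\ell'|)\}$$
are nonempty and convex, and $\ell'\mapsto\cK(\ell')$ has closed graph. They all
lie in a sublevel set $\cK$ of the energy on $\cC(1,1)$, which is convex and, by
Ascoli's theorem, compact.

The Kakutani--Fan--Glicksberg theorem \cite{Gl} states that a set-valued
self-map of a nonempty compact convex subset of a Banach space has a fixed
point if it has closed graph and nonempty convex values. Let $\pi_R$ be the
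nearest point projection onto the ball $|a|\le R$. Both $B$ and $\tilde\ell$ are
continuous in $(a,\ell',Y)$, so the theorem applies to
$$(a,\ell',Y)\longmapsto\{\pi_R(a-B)\}\times
\Big\{\Big(\frac{\ell_1\ell_1'}{\tilde\ell_1},
\frac{\ell_2\ell_2'}{\tilde\ell_2}\Big)\Big\}\times\cK(\ell')$$
on the product of the ball, the rectangle and $\cK$. At a fixed point we have
$\tilde\ell=\ell$ and $\cE(c)\le e(|\ell'|)$, and $B=0$ by \eqref{outward}.

\medskip\noindent\emph{Step 3: conclusion.}
Put $L'=|\ell'|\ge L$. The form $Q$ is nonnegative on the first two components
of $\Phi$ by Lemma \ref{median}, and on the others because $B=0$. Now (i)
follows from \eqref{holder} and \eqref{compensation}.

If $L'=L$, then $j\equiv1$, so $a=0$ or $\rho\equiv0$. In the second case
$B=a/C$, and again $a=0$. Thus $|d\Phi|^2_{g_L}=V_c$ depends only on $t$, and
(ii) follows from the equality case of \eqref{holder}.
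\end{proof}

\section{Study of the Hamiltonian system: proof of the results}

Write a curve in $\Sp^2\subset\mathbb C\times\R$ as $c=(\gamma,\rho)$. The
Euler--Lagrange equations of $\cE$ are
\begin{equation}\label{system}
\left\{\begin{array}{l}
(w\gamma')'+wV\gamma=0,\\[3pt]
(w\rho')'+w(V-m)\rho=0,
\end{array}\right.
\qquad V=V_c,\quad w=V^{\frac n2-1}.
\end{equation}
Let $\cZ=\{(H,J)\in\cD:\Theta=2\pi\}$. Both theorems will follow from the
properties of \eqref{system} collected below.

\begin{proposition}\label{ode}
Let $n\ge2$.
\begin{enumerate}
\item Each $(H,J)\in\cZ$ gives a $T$-periodic solution $(\gamma,\rho)$ of
\eqref{system} with $V=V_H(\rho^2)$ nonconstant. On $M_T$ one has
$\lambda_1(Vg_T)=1$ and $\bar\lambda(Vg_T)=E$.
\item Every $L>L_n$ is a value of $T$ on $\cZ$.
\item If $(H,J)\in\cZ$ and $|\ell|=T$, then $\cC(\ell)$ contains either a curve
of energy less than $E$, or a translate in $t$ of the curve
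$(|\operatorname{Re}\gamma|,|\operatorname{Im}\gamma|,\rho)$, whose energy is
$E$.
\item If $(H,J)\in\cZ$, then $\bar\lambda(f(t)g_T)\le E$, with equality only if
$f$ is a multiple of a translate of $V$. The map $T$ is a bijection from $\cZ$
onto $(L_n,\infty)$.
\item The function $e_n$ is continuous on $(0,\infty)$ and strictly decreasing
on $[L_n,\infty)$.
\end{enumerate}
\end{proposition}

\subsection{First integrals}
Put $y=\rho^2$ and $\gamma=\sqrt{1-y}\,e^{i\theta}$. The invariance of $\cE$
under translations in $t$ and rotations of $\gamma$ gives the first integrals
$$H=w(V-ny),\qquad J=w(1-y)\theta'.$$
We use them to construct solutions. Fix $0<H<m^{n/2}$, and regard $V$,
$w=V^{n/2-1}$ and $v=V-my$ as functions of $y$ by means of \eqref{defV}. Then
$v>y$ and $P=(1-y)w^2v$. Differentiation of \eqref{defV} gives
\begin{equation}\label{derivatives}
V_y=\frac{2V}{v+y},\quad (w^2v)_y=mw^2,\quad P_y=w^2(m-V),\quad
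\frac{\partial(w^2v)}{\partial H}=\frac{2m}{n}\,w .
\end{equation}
The function $V$ increases, with $V_H(0)<m<V_H(1)$. Therefore $P$ increases up
to a nondegenerate maximum at the point
$$y_0=\frac{m-Hm^{1-n/2}}{n},$$
where $V=m$, and then decreases to $P(1)=0$. For $(H,J)\in\cD$, the numbers
$y_\pm=\rho_\pm^2$ are thus simple roots of $P=J^2$, and $0<y_-<y_0<y_+<1$.

Let $\rho$ solve $w(w\rho')'=\rho P_y(\rho^2)$ with $\rho(0)=\rho_+$ and
$\rho'(0)=0$. This is the second equation of \eqref{system}, and it implies
\begin{equation}\label{quadrature}
w^2\rho'^2=P-J^2 .
\end{equation}
The function $\rho$ is even and $T$-periodic, and it decreases from $\rho_+$ to
$\rho_-$ on $[0,T/2]$. Define $\theta$ by $\theta(0)=0$ and
$\theta'=J/(w(1-y))$, so that $\theta(T/2)=\Theta/2$. By \eqref{quadrature},
$|c'|^2=v$, that is, $V_c=V$. The first equation of \eqref{system} holds as
well: its component along $i\gamma$ says that $J$ is constant, and its component
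along $\gamma$ follows from the second equation and
$\langle(wc')',c\rangle=-w|c'|^2$. Finally, $E=\int_0^TV^{n/2}dt$.

Since the turning points are simple, $T$, $\Theta$ and $E$ are real analytic on
$\cD$. They extend continuously to the edge $J^2=P(y_0)$, where they are given
by the small oscillations about $y_0$. On this edge $V=m$ and
$\theta'=\sqrt m$, and the squared frequency is $2y_0V_y$. Hence
\begin{equation}\label{edge}
\Theta=\sqrt m\,T=\pi\sqrt{1+\frac{m(1-y_0)}{y_0}},\qquad E=m^{n/2}\,T .
\end{equation}
Along the edge, $\Theta$ increases strictly with $H$. It equals $2\pi$ at
$H_*=2m^{n/2}/(n+2)$, and there $T=L_n$.

\subsection{Proof of Proposition \ref{ode}(1)}\label{spectrum}
If $\Theta=2\pi$, the solution just constructed is $T$-periodic. By separation
of variables, the spectrum of $Vg_T$ is the union of the spectra of the
$T$-periodic problems
$$-(w\varphi')'+\mu w\varphi=\lambda wV\varphi,$$
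where $\mu$ runs over the spectrum of $N$. For $\mu=m$, the positive function
$\rho$ is an eigenfunction with $\lambda=1$, so $1$ is the lowest eigenvalue.
For $\mu>m$ all the eigenvalues exceed $1$. For $\mu=0$, the functions
$\operatorname{Re}\gamma$ and $\operatorname{Im}\gamma$ are independent
eigenfunctions with $\lambda=1$, and each has two zeros in a period. By the
oscillation theorem \cite[Chapter 8, Theorem 3.1]{CL}, the periodic
eigenfunctions with two zeros are the second and the third. Thus
$\lambda_1(Vg_T)=1$. The volume of this metric is $E\Vol(N)$.

\subsection{About the rotation angle $\Theta$}
In terms of $z=v/y>1$, equation \eqref{defV} reads
$y^{n/2}(z+m)^{n/2-1}(z-1)=H$. So $z$ decreases in $y$, and it equals $3$ at
$$y_1=\Big(\frac{H}{2(n+2)^{n/2-1}}\Big)^{2/n}.$$

\begin{lemma}\label{angle}
Let $(H,J)\in\cD$. If $y_1\le y_-$, then $\Theta<2\pi$. If $y_1\ge y_+$, then
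$\Theta>2\pi$.
\end{lemma}

\begin{proof}
Regard $\chi=(w^2v)^{-1/2}$ as a function of $\rho$. From \eqref{derivatives},
$$\frac{\chi_\rho}{\chi}=-\frac{m\rho}{v},\qquad
\frac{\chi_{\rho\rho}}{\chi}=\frac{mV(3y-v)}{v^2(v+y)} .$$
Thus $\chi_{\rho\rho}$ has the sign of $y-y_1$. Substitute $\rho=\tanh x$ and
put $U=J/\sqrt P=J\chi\cosh x$. Then
$$\Theta=2\int\frac{U\,dx}{\sqrt{1-U^2}},\qquad
U_{xx}-U=\frac{J\chi_{\rho\rho}}{\cosh^3x}.$$
On the interval of integration, $U$ decreases from $1$ to its minimum $U_0$ and
then increases to $1$. If $y_1\le y_-$, we integrate
$(U_x^2-U^2)_x=2U_x(U_{xx}-U)$ from the minimum point and find
$U_x^2>U^2-U_0^2$ away from that point. Therefore
$$\Theta<4\int_{U_0}^1\frac{U\,dU}{\sqrt{(1-U^2)(U^2-U_0^2)}}=2\pi .$$
If $y_1\ge y_+$, the inequalities are reversed.
\end{proof}

\subsection{Proof of Proposition \ref{ode}(2): existence of closed orbits}
\label{existence}
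Write $J^2=(1-s)P(0)+sP(y_0)$. In the coordinates $(H,s)$, the union of $\cD$
and its edge is $(0,m^{n/2})\times(0,1]$. Fix $L>L_n$. We examine the three
remaining sides.

As $H\to m^{n/2}$, the function $P$ converges uniformly on $[0,1]$ to a strictly
decreasing function. Since $P(y_+)>P(0)$, it follows that $y_+\to0$ uniformly in
$s$, while $y_1$ has a positive limit. By Lemma \ref{angle} and \eqref{edge},
there is $H_1\in(H_*,m^{n/2})$ such that $\Theta>2\pi$ for $H\ge H_1$.

As $H\to0$, we have $y_1\to0$ and $y_0\to m/n$. If $H$ is small and
$\Theta=2\pi$, then $s<1$ by \eqref{edge} and $y_-<y_1$ by Lemma \ref{angle}.
The orbit therefore crosses the interval $[y_1,y_0]$, on which
$|\rho'|\le\sqrt v\le\sqrt3\,\rho$. This gives $T\ge3^{-1/2}\log(y_0/y_1)$. Hence
there is $H_0\in(0,H_*)$ such that $H\le H_0$ and $\Theta=2\pi$ imply $T>L$.

For $H\in[H_0,H_1]$, the numbers $J$ and $y_0$ are bounded away from $0$, the
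quotient $(P(\rho^2)-J^2)/\rho^2$ is bounded above, and $\rho_-\to0$ uniformly
as $s\to0$. By \eqref{periods}, $\Theta\to\infty$ uniformly. Choose
$s_0\in(0,1)$ such that $\Theta>2\pi$ for these $H$ and $s\le s_0$.

Consider the map $(\Theta-2\pi,\,T-L)$ on the boundary of the rectangle
$[H_0,H_1]\times[s_0,1]$. It does not vanish there. It meets the half-line
$\{0\}\times(-\infty,0)$ only at the point $(H_*,1)$, where its first component
changes sign. Its winding number is thus $\pm1$, and it has a zero inside the
rectangle. This proves (2). We note for later use that all points of $\cZ$ with
$T\le L$ lie in this rectangle.

\subsection{Proof of Proposition \ref{ode}(3): the comparison curves}
Let $(H,J)\in\cZ$. We work on $[0,T/2]$, where $\theta$ increases from $0$ to
$\pi$. The idea is to multiply $\rho$ by a constant while keeping the density
$V$. For $0\le\kappa<1/\rho_+$, put $r=\sqrt{1-\kappa^2y}$. The curve
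$(re^{i\theta_\kappa},\kappa\rho)$ has density $V$ if
\begin{equation}\label{samedensity}
r^2\theta_\kappa'^2=V-m\kappa^2y-\kappa^2\rho'^2-r'^2 .
\end{equation}
By \eqref{quadrature}, this holds for $\theta_\kappa'=\sqrt q/(wr^2)$, where
$$q=\kappa^2J^2+(1-\kappa^2)\,w^2\,(V-m\kappa^2y^2).$$
From \eqref{derivatives} we obtain
\begin{equation}\label{qy}
q_y=(1-\kappa^2)\,\frac{2mw^2Vr^2}{v+y}.
\end{equation}
The function $q$ is positive. This is clear for $\kappa\le1$, since $V>ny$. For
$\kappa>1$ it is smallest at $y_+$, where it equals $w^2r^2(V-m\kappa^2y_+)$ and
$V>m$. We normalize by $\theta_\kappa(0)=0$, so that $\theta_1=\theta$.

\begin{lemma}\label{turning}
If $\kappa\ne1$, then $\theta_\kappa(T/2)>\pi$.
\end{lemma}

\begin{proof}
Differentiating $wrr'=-\kappa^2w\rho\rho'$ and using \eqref{system} and
\eqref{samedensity}, we get $(wr')'+wVr=q/(wr^3)$. It follows that
$$\Gamma=w(r\gamma'-r'\gamma)+i\sqrt q\,\frac\gamma r
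\quad\text{satisfies}\quad
\Gamma'=i\theta_\kappa'\Gamma+i(\sqrt q)'\,\frac\gamma r .$$
Write $\Gamma=Z\gamma/r$. Then
$$Z=\frac{(\kappa^2-1)\,wy'}{2(1-y)}+i\Big(\frac{Jr^2}{1-y}+\sqrt q\Big).$$
The point $Z$ stays in the upper half-plane, and it lies on the imaginary axis
at $t=0$ and $t=T/2$. The argument of $\Gamma$ therefore increases by the same
amount as that of $\gamma$, which gives
$$\pi=\theta_\kappa(T/2)
+\int_0^{T/2}\frac{(\sqrt q)'\operatorname{Re}Z}{|Z|^2}\,dt .$$
By \eqref{qy}, $(\sqrt q)'$ has the sign of $(1-\kappa^2)y'$. The integrand is
thus negative on $(0,T/2)$.
\end{proof}

Let $\tau(\kappa)\in(0,T/2)$ be the time at which $\theta_\kappa=\pi/2$. It
depends continuously on $\kappa$. With $\vartheta=\min(\theta_\kappa,\pi)$, the
even periodic extension of
$$c^\kappa=(r|\cos\vartheta|,\ r\sin\vartheta,\ \kappa\rho)$$
belongs to $\cC(\tau(\kappa),T/2-\tau(\kappa))$. Its density is at most $V$. For
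$\kappa\ne1$ the density is smaller than $V$ near $T/2$ by Lemma \ref{turning},
so $\cE(c^\kappa)<E$. For $\kappa=1$ we recover
$(|\operatorname{Re}\gamma|,|\operatorname{Im}\gamma|,\rho)$.

We claim that $\tau(\kappa)\to0$ as $\kappa\to1/\rho_+$. Put
$\varepsilon=r(0)$, which tends to $0$, and $\omega=\sqrt{V_H(y_+)-m}>0$. Then
$\rho''(0)=-\omega^2\rho_+$. At $t=\varepsilon x$ we have, locally uniformly in
$x\ge0$,
$$\frac r\varepsilon\to\sqrt{1+\omega^2x^2},\qquad
r'\to\frac{\omega^2x}{\sqrt{1+\omega^2x^2}},\qquad
\varepsilon\theta_\kappa'\to\frac{\omega}{1+\omega^2x^2},$$
the last limit being a consequence of \eqref{samedensity}. Hence
$\liminf\theta_\kappa(\delta)\ge\pi/2$ for every small $\delta>0$. On
$[\delta,2\delta]$ the derivative $\theta_\kappa'$ has a positive limit, because
for $\kappa=1/\rho_+$ the function $q$ vanishes only at $y_+$, by \eqref{qy}.
Thus eventually $\tau(\kappa)<2\delta$, which proves the claim.

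Now let $|\ell|=T$. A translation by $T/2$ exchanges $\ell_1$ and $\ell_2$, so we
may assume $\ell_1\le T/4$. If $\ell_1\le\tau(0)$, then $\ell_1=\tau(\kappa)$ for
some $\kappa$, and we take $c^\kappa$. If $\tau(0)<\ell_1\le T/4$, we take the
curve in $\cC(\ell)$ with $\rho=0$ that runs through a quarter of the equator at
constant speed on each of the intervals $[0,\ell_1]$ and $[\ell_1,T/2]$. Its
energy is $\eta(\ell_1)$, where
$$\eta(\tau)=2\Big(\frac\pi2\Big)^n\big(\tau^{1-n}+(T/2-\tau)^{1-n}\big).$$
This function decreases on $(0,T/4]$, and $\eta(\tau(0))\le\cE(c^0)<E$ by
Jensen's inequality. This proves (3).

\subsection{Proof of Proposition \ref{ode}(4): uniqueness}
The inequality $\bar\lambda(f(t)g_T)\le E$ follows from \eqref{invariant} and
(3). In case of equality, the second alternative of (3) holds, and the test map
has density $V$ after a translation. If $n\ge3$, the equality case of
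\eqref{holder} shows that $f$ is a multiple of $V$. If $n=2$, the components of
$\rho\psi$ have mean zero and annihilate $Q$, so they are first eigenfunctions.
Then $\rho''+(\lambda_1f-1)\rho=0$, and $\lambda_1f=V$ by \eqref{system}.

The constant curve $(0,0,1)$ belongs to every $\cC(\ell)$, so (1) and
\eqref{invariant} give $E\le m^{n/2}T$. If $T\le L_n$, the right-hand side equals
$\bar\lambda(g_T)$. The constant function $f$ would then give equality, which
is impossible since $V$ is not constant. Hence $T>L_n$ on $\cZ$.

Suppose that $(H,J)$ and $(\hat H,\hat J)$ are points of $\cZ$ with the same
period. Comparing each of the two metrics with the other, we find that
$E=\hat E$, and then that the two densities coincide after a translation. The
functions $\rho$ and $\hat\rho$ are then ground states of the same problem, so
$\hat\rho=k\rho$ for a constant $k$. It follows that
$\hat H-k^2H=(1-k^2)V^{n/2}$. As $V$ is not constant, $k=1$ and $\hat H=H$, and
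$\hat J=J$ by \eqref{quadrature}. Together with (2), this proves (4). In
particular \eqref{closing} has exactly one solution.

\subsection{Proof of Proposition \ref{ode}(5): variation of the energy}
Introduce the action
$$S=2\int_{\rho_-}^{\rho_+}\frac{\sqrt{P(\rho^2)-J^2}}{1-\rho^2}\,d\rho .$$
By \eqref{derivatives}, $dS=\frac mnT\,dH-\Theta\,dJ$. Since
$V^{n/2}=nw|c'|^2-mH$, we have $E=n(S+J\Theta)-mHT$. Therefore
\begin{equation}\label{variation}
dE=nJ\,d\Theta-mH\,dT .
\end{equation}
By \S\ref{existence} and \eqref{edge}, a sequence in $\cZ$ on which $T$ is
bounded has a subsequence that converges either in $\cZ$ or to the point
$(H,s)=(H_*,1)$, where $T=L_n$ and $E=m^{n/2}L_n$. Hence
$T:\cZ\to(L_n,\infty)$ is a homeomorphism, and $e_n$ is continuous, including at
$L_n$. The set $\cZ$ is the zero set of a nonconstant analytic function of two
variables, so it consists of analytic arcs outside a closed discrete subset.
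Along these arcs $dE=-mH\,dT$ by \eqref{variation}, and $H>0$. Thus $e_n$ is
strictly decreasing on $[L_n,\infty)$.

\begin{proof}[End of the proof of Theorem \ref{main} and Remark \ref{short}]
The function $e_n$ satisfies the hypothesis of Proposition \ref{reduction}. It
is continuous by Proposition \ref{ode}(5). The required curves are given by
Proposition \ref{ode}(3) when $|\ell|>L_n$, and by the constant curve $(0,0,1)$
otherwise. So every $g\in[g_L]$ satisfies
$$\bar\lambda(g)\le e_n(L')\le e_n(\max(L,L_n))$$
for some $L'\ge L$. For $L\ge L_n$ we have $\bar\lambda(g_L^*)=e_n(L)$, by
Proposition \ref{ode}(1) if $L>L_n$ and directly if $L=L_n$. This gives the value
of $\Lambda_1$, its monotonicity, and Remark \ref{short}.

Suppose that $n\ge3$, $L\ge L_n$ and $\bar\lambda(g)=e_n(L)$. Strict
monotonicity forces $L'=L$, so $g=f(t)g_L$ by Proposition \ref{reduction}(ii).
If $L>L_n$, Proposition \ref{ode}(4) identifies $g$ with a multiple of a
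translate of $g_L^*$. If $L=L_n$, equality holds in \eqref{holder} for the map
$(0,0,\psi)$, and $f$ is constant.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{weighted}]
Here $\dim N=m\ge2$, and we use the curves of Proposition \ref{ode} with
exponent $2$, whose energy is $\int(|c'|^2+\rho^2)\,dt$. Given $\beta$, choose
$\ell$ by Lemma \ref{median}. Take a curve in $\cC(\sqrt m\,\ell)$ of energy at
most $e_2(\sqrt m\,L)$ and compose it with $t\mapsto\sqrt m\,t$. The result is a
curve $c\in\cC(\ell)$ with
$$\int_0^L(|c'|^2+m\rho^2)\,dt\le\sqrt m\;e_2(\sqrt m\,L).$$
Define $\psi_a:N\to\Sp^d$ by $(0,\psi_a)=G_a(0,\psi)$. There is $a$ such that
$\int\rho\,\psi_a\,\beta\,dv_{g_L}=0$. This is trivial if $\rho\beta\equiv0$, and
otherwise it follows from the argument for \eqref{outward} and Brouwer's
theorem. By Lemma \ref{moments} with $b=|a|/C$, the mean value of
$(C+\langle a,\psi\rangle)^{-m}$ on $N$ is at most $1$. Since $m\ge2$,
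H\"older's inequality gives $\int_N|d\psi_a|^2\le m\Vol(N)$. Testing with the
components of $(c_1,c_2,\rho\psi_a)$, we conclude that
$$\lambda_1(g_L,\beta)\int\beta\,dv_{g_L}\le\sqrt m\;e_2(\sqrt m\,L)\Vol(N).$$

If $\sqrt m\,L\le2\pi$, equality holds for $\beta=1$. Otherwise, let $V(t)$ be
the density of the solution with exponent $2$ and period $\sqrt m\,L$, and take
$\beta(t)=mV(\sqrt m\,t)$. After rescaling, separation of variables leads to the
problems $-\varphi''+(\mu/m)\varphi=\lambda V\varphi$, and the argument of
\S\ref{spectrum} gives $\lambda_1(g_L,\beta)=1$. Since
$\int\beta\,dv_{g_L}=\sqrt m\,e_2(\sqrt m\,L)\Vol(N)$, equality holds again.
\end{proof}

\end{document}
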